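\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4-1}
\usepackage{bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dis}{\mathcal{D}}

\begin{document}
\title{Efficient production of ultracold gases by recycling atoms:\\ a cube--root law for collisional cooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how efficiently a trapped classical gas can be cooled when its peak elastic collision rate is $R$ times its loss rate. The efficiency $\gamma$ of optimized forced evaporation grows only as $\ln R$. We describe a cascade of box traps, in which hot atoms are recompressed and reused, that reaches $\gamma=[1+o(1)](R/4)^{1/3}$ for large $R$. We also show from the Boltzmann equation that no sequence of potentials and cuts does better, even far from equilibrium. The lifetime needed for a given efficiency thus grows as $\gamma^3$ instead of exponentially. The result is theoretical and asymptotic.
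\end{abstract}
\maketitle

\section{Introduction}

Most quantum gases are prepared by evaporation, which spends atoms to gain phase--space density. The cost is set by the competition between elastic collisions and losses. It is a particular concern in single--chamber machines, where the atomic source degrades the vacuum. Mimoun {\it et al.}~\cite{mimoun} used light--induced desorption to switch a sodium vapor on and off, and obtained a one--body lifetime of $17$~s in a dipole trap. Evaporation then turned $2\times10^5$ trapped atoms into a condensate of $10^4$.

Later sodium experiments gained from dimple traps, better loading and optimized ramps~\cite{jacob,jiang,geng}. The usual measure of performance is
\begin{equation}\label{gamma}
\gamma=\frac{\ln(D_{\rm f}/D_{\rm i})}{\ln(N_{\rm i}/N_{\rm f})},
\end{equation}
where $D$ is the phase--space density and $N$ the atom number. Values of $3.5$ for sodium~\cite{jiang} and $4.0$ for rubidium~\cite{olson} have been reported, and optical traps typically give between $2$ and $5$~\cite{dy}. The theory of evaporation~\cite{kvd,luiten,ohara} and its optimization~\cite{sackett,olson,roy} explain this narrow range. Atoms that carry away an energy $\eta k_{\rm B}T$ appear at a rate proportional to $e^{-\eta}$. Hence $\gamma$ is logarithmic in the ratio $R$ of good to bad collisions, and a large gain in lifetime buys little.

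Entropy can also be moved within a gas by changing the shape of the trap~\cite{pinkse,stamper}. Refrigerators for atomic clouds have been proposed that use a second species~\cite{niedenzu}, spin states~\cite{spin} or coupled condensates~\cite{gluza,ganly}. To our knowledge, neither the best efficiency possible at given $R$ nor a scheme with a power--law dependence on $R$ has been derived.

Here we show that, for a single--component classical gas and any fixed gain $D_{\rm f}/D_{\rm i}>1$, the best efficiency is
\begin{equation}\label{main}
\gamma_{\max}=[1+o(1)]\left(\frac R4\right)^{1/3},\qquad R\to\infty .
\end{equation}
It is reached when cold atoms are withdrawn as they are produced. If a single batch must be delivered at one final time, we still obtain an efficiency at least of order $R^{1/4}$. The construction borrows three ideas: the reversible dimple~\cite{pinkse,stamper}, the recycling cascades of isotope separation~\cite{cohen}, and the fact that a slow transformation dissipates in inverse proportion to its duration~\cite{salamon}. We report no experiment or simulation. Section~\ref{sec:model} defines the model. The upper limit is derived in Section~\ref{sec:upper} and the cascade in Section~\ref{sec:cascade}. Section~\ref{sec:disc} compares them with evaporation and states their limitations.

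\section{Kinetic model}\label{sec:model}
\subsection{Collisions and losses}

We consider nondegenerate atoms in one internal state, with a constant isotropic cross--section $\sigma$. Their distribution obeys
\begin{equation}\label{boltz}
\partial_tf+\{f,H(t)\}=Q(f)-f/\tau-\kappa f .
\end{equation}
The single--particle Hamiltonian $H(t)$ is arbitrary. So is the rate $\kappa(\bm r,\bm v,t)\ge0$ of deliberate removal, which includes any evaporation knife. We assume that $f$ is bounded, has finite density and energy, and is regular enough for the usual balance equations to hold.

A collision takes $\bm v_{1,2}=\bm V\pm\bm g/2$ to $\bm v_{3,4}=\bm V\pm g\bm\omega/2$, with $\bm\omega$ uniform on the unit sphere. At a point where the density is $n$, the mean collision rate per atom is
\begin{equation}
\Gamma[f]=\frac\sigma n\int g f_1f_2\,d^3v_1d^3v_2 ,
\end{equation}
with $f_i=f(\bm v_i)$. We require $\Gamma[f]\le\Gamma$ everywhere and at all times, and set $R=\Gamma\tau$.

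Let $\mu$ be the probability law on $(\bm v_1,\bm v_2,\bm\omega)$ with density proportional to $gf_1f_2$, and $\E$ its average. With $\Delta h=h_3+h_4-h_1-h_2$, the collision term satisfies
\begin{equation}\label{weak}
\int Q(f)\,h\,d^3v=\tfrac12\,n\Gamma[f]\;\E[\Delta h].
\end{equation}

\subsection{Figure of merit}

Thermal clouds in flat boxes, with phase--space density $D_{\rm i}$, are supplied in empty regions of space. Thermal clouds in flat boxes are withdrawn at $D_{\rm f}=e^LD_{\rm i}$, with $L>0$ fixed. In Eq.~(\ref{gamma}), $N_{\rm i}$ and $N_{\rm f}$ are the total numbers supplied and withdrawn. The supremum of $\gamma$ over all protocols is $\gamma_{\max}$.

\subsection{Trap operations}\label{sec:ops}

The upper limit uses only Eq.~(\ref{boltz}). For the cascade we work in its ergodic limit, as in the standard theory of evaporation~\cite{luiten}. Motion in the trap is then fast compared with both collisions and changes of the potential. In a connected trap, $f$ depends only on the phase--space volume $\Omega$ enclosed by the energy shell. A deformation of the trap leaves $f(\Omega)$ unchanged, and $Q$ is averaged over each shell.

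In this limit, the following operations take negligible time. A box can be cut into pieces, and identical gases can be joined. It can be compressed adiabatically, which changes $T$ at fixed $D$. It can be opened into an empty box, which lowers $D$ at fixed $T$ by any chosen factor. We call $\ln D$ the {\it level} of a cloud.

\subsection{Equilibrium averages}

Take $f$ Maxwellian, with unit mass and temperature, and let $\varepsilon=v^2/2$. Relaxation near equilibrium is governed, in units of the collision rate, by the form
\begin{equation}
\Dis_0(h,h')=\tfrac14\E[\Delta h\,\Delta h']=-\E[h'_1\,\Delta h].
\end{equation}
We write $\Dis_0(h)=\Dis_0(h,h)$. Two values will be needed:
\begin{align}
\Dis_0(\varepsilon^2,e^{-z\varepsilon})&=\sqrt2\,z^2(2+z)^{1/2}(1+z)^{-4},\label{gen}\\
\Dis_0(\varepsilon^2)&=4.\label{four}
\end{align}
To obtain them, note that $\varepsilon_1-\varepsilon_2=\bm V\cdot\bm g$. The average of $-\Delta(\varepsilon^2)$ over $\bm\omega$ is therefore $[(\bm V\cdot\bm g)^2-V^2g^2/3]/2$. The factor $e^{-z\varepsilon_1}$ changes the variance of $\bm v_1$ to $\beta=1/(1+z)$ and gives a weight $\beta^{3/2}$. At fixed $\bm g$, $\bm V$ is then an isotropic Gaussian centered on $(\beta-1)\bm g/[2(1+\beta)]$. Since $\E[g^4]=96$ for $\beta=1$, we find
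\[
\frac{\beta^{3/2}}3\,\frac{(1-\beta)^2}{4(1+\beta)^2}\;96\left(\frac{1+\beta}2\right)^{5/2},
\]
which is Eq.~(\ref{gen}). Its $z^2$ term gives Eq.~(\ref{four}).

We also use two standard estimates for hard spheres. Let $\|h\|^2$ and $\|h\|_*^2$ be the Maxwellian averages of $h^2$ and $(1+v)h^2$. First, $\|h\|_*^2\le C\,\Dis_0(h)$ when $h$ is orthogonal to the collision invariants~\cite{mouhot}. Second, for $f=M(1+h)$ with $M$ a unit Maxwellian, the part of $\int hQ$ cubic in $h$ is at most $C\|h\|\,\|h\|_*^2$ in modulus~\cite{gps}. The latter follows from Eq.~(\ref{weak}) by the Cauchy--Schwarz inequality.

\section{Upper limit on the efficiency}\label{sec:upper}
\subsection{A decreasing quantity}

Hamiltonian motion conserves $I_\theta=\int f^{1+\theta}d^3r\,d^3v$~\cite{kp}. Collisions can increase it, but only slowly. We show below that, as $\theta\to0^+$ and {\it uniformly in $f$},
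\begin{equation}\label{key}
\int Q(f)f^\theta d^3v\le\left[\tfrac14+o(1)\right]\theta^3\,\Gamma[f]\int f^{1+\theta}d^3v .
\end{equation}
Equation~(\ref{boltz}) then gives
\[
\dot I_\theta\le(1+\theta)\left\{\left[\tfrac14+o(1)\right]\theta^3\Gamma-1/\tau\right\}I_\theta .
\]
Thus $I_\theta$ cannot increase, for some $\theta=[1-o(1)](4/R)^{1/3}$. The same holds in the ergodic limit, where $f^\theta$ is constant on each shell. A thermal cloud in a box has $I_\theta\propto ND^\theta$. Therefore $N_{\rm f}D_{\rm f}^\theta\le N_{\rm i}D_{\rm i}^\theta$, or $\gamma\le1/\theta$. This is the upper half of Eq.~(\ref{main}).

\subsection{Effect of one collision}

Let $x_i=\ln f_i$, $x_-=\min(x_1,x_2)$, $x_+=\max(x_1,x_2)$ and $x'=\max(x_3,x_4)$. Writing $(y)_+=\max(y,0)$, we define
\begin{gather*}
a=(x'-x_+)_+,\qquad w=(x'-x_-)_+,\\
W=e^{\theta x_-},\qquad \nu=\left(1-\frac{f_3f_4}{f_1f_2}\right)_+,
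\end{gather*}
and $B=\Delta(f^\theta)$. Exchanging incoming and outgoing velocities shows that $\E[B]=\E[\nu B]$. Also, $\E[\nu]$ is the total--variation distance between $\mu$ and its image under this exchange.

When $\nu>0$ we have $x_3+x_4\le x_1+x_2-\nu$ and $x'\le x_++a$. The function $e^{\theta x}$ is convex and increasing, so $B$ can only grow if $(x_3,x_4)$ is replaced by $(x_++a,\,x_--a-\nu)$. This gives
\begin{align}
B&\le We^{-\theta a}\left[(e^{\theta a}-1)(e^{\theta w}-1)-(1-e^{-\theta\nu})\right]\nonumber\\
&\le\theta W\left[\theta aw\,e^{\theta w}-\nu e^{-\theta(1+w)}\right].\label{point}
\end{align}
We multiply by $\nu$ and maximize the resulting quadratic in $\nu$:
\begin{equation}\label{cubic}
\E[B]\le\frac{\theta^3}4\,\E\left[Wa^2w^2e^{\theta(1+3w)}\right].
\end{equation}

Next we show that $w$ is rarely large, whatever $f$. Let $\mu_W$ be $\mu$ reweighted by $W/\E[W]$, and let $\xi=|\bm v_3-\bm v_1|/g$. The variable $\xi^2$ is uniform on $[0,1]$ and independent of $\bm v_1,\bm v_2$. In polar coordinates around $\bm v_1$, for any $F\ge0$,
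\[
\int g\,\overline{F(\bm v_3)}\,d^3v_2=\xi^{-4}\int|\bm v-\bm v_1|F(\bm v)\,d^3v,
\]
where the bar is the average over $\bm\omega$ at fixed $\xi$. If $x_3-x_2>y\ge0$, then
\[
f_2\min(f_1,f_2)^\theta\le e^{-y}f_3\min(f_1,f_3)^\theta .
\]
At fixed $\xi$, this event thus has $\mu_W$--probability at most $\min(1,\xi^{-4}e^{-y})$. The average over $\xi$ is at most $2e^{-y/2}$. There are four pairs of one incoming and one outgoing atom, so
\begin{equation}\label{tail}
\mu_W(w>y)\le8e^{-y/2}.
\end{equation}

\subsection{The sharp constant}

Suppose that Eq.~(\ref{key}) fails along a sequence of distributions with $\theta\to0$. Then $\E[B]>0$ along it. The inequality is invariant under multiplication of $f$ by a constant and under translations and dilations of $\bm v$. We may therefore take $\int f=\int gf_1f_2=1$ and $\int vf\le1$. We show in four steps that a subsequence tends to a Maxwellian.

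{\it The weight $W$ becomes constant.} We have
\[
B\le2W(e^{\theta w}-1)-|f_1^\theta-f_2^\theta| .
\]
With Eq.~(\ref{tail}), this gives $\E|f_1^\theta-f_2^\theta|=O(\theta)\E[W]$. Let $P$ be the law of $\bm v_1$ under $\mu$, and $A$ a set of velocities with complement $A'$. By the triangle inequality, the mean distance within either set is at most twice the mean distance between them. Hence $\mu(A\times A)\mu(A'\times A')\le4\mu(A\times A')^2$, which implies $P(A)P(A')\le3\mu(A\times A')$. Integrating over the level sets of $f^\theta$, we obtain
\begin{equation}\label{flat}
\E\left|f_1^\theta-\E[f_1^\theta]\right|=O(\theta)\,\E[f_1^\theta].
\end{equation}
Thus $W/\E[f_1^\theta]\to1$ in $L^1(\mu)$, and $\mu_W-\mu\to0$ in total variation.

{\it Collisions become balanced.} Since $\E[\nu B]>0$, Eqs.~(\ref{point}) and (\ref{tail}) show that the $\mu_W$--average of $\nu^2e^{-\theta(1+w)}$ is $O(\theta)$. So $\nu\to0$ in probability, and $\E[\nu]\to0$.

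{\it The weak limit is Maxwellian.} For any speed $v_0$, the normalization gives $\mu(v_1>v_0,\,v_2>v_0)\le2/v_0$. If one incoming speed is at most $v_0$ and $g>4v_0$, both outgoing speeds exceed $v_0$ whenever $1/4\le\xi^2\le3/4$. Comparing $\mu$ with its image under the exchange gives
\[
\mu(g>4v_0)\le6/v_0+2\E[\nu].
\]
No collision weight escapes to infinity. A subsequence of $f$ thus converges weakly to a probability law $M$ with $\int g\,dM_1dM_2=1$.

Because $\E[\nu]\to0$, the product $M\otimes M$ is unchanged when the direction of $\bm g$ is redrawn. It is then invariant under each reflection of $\bm g$, which swaps the components of $\bm v_1$ and $\bm v_2$ along one axis. Orthogonal components of $\bm v$ are therefore independent in every frame. The Kac--Bernstein theorem~\cite{kac} states that two independent variables with independent sum and difference are Gaussian, with equal variances. Hence $M$ is a Maxwellian, and the normalization excludes zero temperature.

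{\it The convergence is strong.} We use the smoothing by two successive collisions, an idea from Ref.~\cite{abrahamsson}. Let $f\circ f'$ be the law of $\bm v_3$ when $\bm v_1,\bm v_2$ are drawn independently from $f,f'$. Small $g$ has small probability under $M\otimes M$, so $\E[\nu]\to0$ implies $f-f\circ f\to0$ in $L^1$. Since $\circ$ is an $L^1$ contraction in each argument, also $f-(f\circ f)\circ f\to0$.

Now $(f\circ f)\circ f$ is the law of
\[
\tfrac12\left(\bm v_3+\bm v_5+|\bm v_3-\bm v_5|\,\bm\omega'\right),
\]
with $\bm v_1,\bm v_2,\bm v_5$ drawn from $f$. For $\bm v_1\ne\bm v_2$, this function of $(\bm\omega,\bm\omega')$ has rank three almost everywhere. The exceptions occur only when $\bm v_3=\bm v_5$ or when $\bm\omega'+(\bm v_3-\bm v_5)/|\bm v_3-\bm v_5|$ is parallel to $\bm\omega$. By the implicit function theorem, its law has a density that depends continuously, in $L^1$, on $(\bm v_1,\bm v_2,\bm v_5)$. Weak convergence of $f$ then gives $(f\circ f)\circ f\to(M\circ M)\circ M=M$ in $L^1$. So $f\to M$ in $L^1$.

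We can now pass to the limit in Eq.~(\ref{cubic}). By Scheff\'e's lemma, $\mu$ tends to its Maxwellian counterpart in total variation, and $x_i\to\ln M(\bm v_i)$ in probability. Equation~(\ref{flat}) gives $\E[W]\to1$, and Fatou's lemma gives $\liminf\int f^{1+\theta}\ge1$. For a Maxwellian, $aw=[\Delta(\varepsilon^2)]_+/2$. The variable $\Delta(\varepsilon^2)$ is symmetric, so $\E[a^2w^2]=\Dis_0(\varepsilon^2)/2=2$. Equation~(\ref{tail}) supplies uniform integrability, and we find $\limsup\E[B]/\theta^3\le1/2$. With Eq.~(\ref{weak}), this contradicts our assumption and proves Eq.~(\ref{key}).

\section{Cooling with a cascade}\label{sec:cascade}
\subsection{The elementary stage}

The trap consists of a main box, at height $u_0=0$, connected to flat shelves at heights $0<u_1<\dots<u_J$. Energies are in units of $k_{\rm B}T$ and times in units of $1/\Gamma$. The volumes are varied during a time $K$ so that the equilibrium fraction of atoms on shelf $j$ is
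\begin{equation}
p_j(t)=c\,(-d_j)_++c\,d_j\,t/K ,
\end{equation}
with $p_0=1-\sum_{j\ge1}p_j$ and $c$ small. The $d_j$ may have either sign, but we require
\begin{equation}\label{positive}
\Pi(u)\equiv\sum_{u_j>u}d_j>0\quad\text{for }0\le u<u_J .
\end{equation}

Let $\phi(\varepsilon)=2\sqrt{\varepsilon/\pi}\,e^{-\varepsilon}$ and $\psi=2\varepsilon\phi/3$, both zero for $\varepsilon<0$. They satisfy $\psi'=\phi-\psi$. A staircase is characterized by $m_k=\sum_jd_ju_j^k$ for $k=1,2$, and by
\begin{align}
q(\varepsilon)&=\int_0^\infty\Pi(u)\,[\psi'(\varepsilon)-\psi'(\varepsilon-u)]\,du,\label{q}\\
\zeta&=\sup_{h(\varepsilon)}\ \frac{\left(\int qh\,d\varepsilon\right)^2}{\Dis_0(h)} .
\end{align}
Since $\int q=\int\varepsilon q=0$, coercivity gives $\zeta\le C\int q^2/\phi$.

Relaxation is never complete in a finite time. We call a cloud {\it prepared} if $f=M(1+h)$ with $\|h\|\le K^{-3}$, for a Maxwellian $M$ of the same density. Its level is that of $M$. The operations of Section~\ref{sec:ops} preserve this property. The stage performs as follows.

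{\it Fix $\zeta'>\zeta$, take $c$ small enough, and let $R\to\infty$ with $K^2\ll R\ll K^5$. Prepared clouds of sizes $p_j(0)$ at levels $x-u_j$ can be turned into prepared clouds of sizes $(1-\ell)p_j(K)$ at levels $x+\delta-u_j$, in a time $K+O(\ln K)$, where}
\begin{equation}\label{stage}
\delta=cm_1-\Sigma,\quad\Sigma=\frac{c^2\zeta'}K,\quad\ell=[1+o(1)]\frac KR .
\end{equation}

To prove this, compress the clouds to a common temperature and connect them. Choose this temperature so that the collision rate in the main box is $1-O(c)$, with enough margin to stay below $1$ during the stage. All levels $x$ are then equivalent. We factor out the uniform loss $e^{-t/R}$. It changes the collision rate by $o(1)$ and the levels by $O(K/R)=o(1/K)$.

Take as reference $M=e^{\alpha-\varepsilon}$, where $\varepsilon$ is now the total energy and
\[
\alpha(t)=x+cm_1t/K-S(t),\qquad S(0)=0 .
\]
The function $S$, chosen below, is the entropy produced per atom. Give box $j$ a volume $p_je^{u_j-\alpha}$ per atom, in units of the cubed thermal wavelength. Then
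\[
\Omega(\varepsilon)=\frac4{3\sqrt\pi}\sum_jp_je^{u_j-\alpha}(\varepsilon-u_j)_+^{3/2}.
\]
The reference energy distribution is $\rho=\sum_jp_j\phi(\varepsilon-u_j)$, with average $\langle\cdot\rangle$. The ratio $\rho/\phi$ is bounded above and away from zero.

At fixed $\Omega$, the rate $s=\partial_t\ln M=\dot\alpha-\partial_t\varepsilon$ obeys
\begin{equation}\label{source}
\rho s=\sum_j\dot p_j\psi(\varepsilon-u_j)+\dot\alpha\sum_jp_j\psi'(\varepsilon-u_j).
\end{equation}
Hence $\langle s\rangle=0$ and $\langle\varepsilon s\rangle=\dot S$. Write $s=s_0+\dot Ss_1$, where $|s_1|\le1+\varepsilon$. Then $K\rho s_0=cq+O(c^2)$ in the norm $(\int(\cdot)^2/\phi)^{1/2}$, and the remainder is also orthogonal to $1$ and $\varepsilon$. At large energy, $Ks_0/\varepsilon$ tends to
\[
\frac{2c}3\int\Pi(u)(e^u-1)\,du+O(c^2)>0 .
\]
Thus $Ks_0\ge\varepsilon/C-C$. From here on, constants may depend on $c$ and on the staircase, but not on $K$.

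Set $f=M(1+h)$, $\chi^2=\langle h^2\rangle$ and $\mathcal E=\langle\varepsilon h\rangle$. Connecting the boxes averages $h$ over energy shells, so $\chi(0)$ and $\mathcal E(0)$ are $O(K^{-3})$. Collisions conserve number and energy, which gives $\langle h\rangle=0$ and $\dot{\mathcal E}=-\langle sh\rangle-\dot S$. We choose
\begin{equation}\label{Sdot}
\dot S=\mathcal E(0)/K-\langle sh\rangle ,
\end{equation}
so that $\mathcal E$ goes linearly to zero. The evolution is deterministic, so this choice needs no measurement. While $\chi$ is small, Eq.~(\ref{Sdot}) can be solved for $\dot S=O(\chi/K+K^{-4})$, and therefore $s\ge-C/K$.

Differentiating $\chi^2=\int f^2/M\,d\Omega-1$ gives
\[
\frac12\frac{d\chi^2}{dt}=\int hQ\,d\Omega-\langle sh\rangle-\frac12\langle sh^2\rangle .
\]
Call $-\Dis$ the quadratic part of the first term. Every box contributes a nonnegative amount to $\Dis$, and the main box alone gives $\Dis\ge[1-O(c)]\Dis_0(h)$. Consequently
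\[
\|h\|_*^2\le C(\Dis+\mathcal E^2),\qquad|\langle s_0h\rangle|\le\sqrt{Z\Dis}/K,
\]
with $Z=c^2\zeta[1+O(c)]<c^2\zeta'$. Norms on the shelves are bounded by those in the main box, so the cubic part is at most $C\chi(\Dis+\mathcal E^2)$. We arrive at
\begin{equation}\label{energy}
\frac12\frac{d\chi^2}{dt}\le-(1-C\chi)\Dis+\frac{\sqrt{Z\Dis}}K+\frac{C\chi^2}K+\frac C{K^6}.
\end{equation}

Since $\chi^2\le C(\Dis+K^{-6})$, this keeps $\chi=O(1/K)$ throughout. Integrating Eq.~(\ref{energy}) and using the Cauchy--Schwarz inequality gives $\int_0^K\Dis\,dt\le[Z+o(1)]/K$. Equation~(\ref{Sdot}) then yields
\[
S(K)\le[Z+o(1)]/K .
\]

We now hold the trap fixed. With $s=\mathcal E=0$, $\chi$ decays exponentially and reaches $K^{-4}$ in a time $O(\ln K)$. We then separate the boxes. Their populations and levels match the reference values to $O(K^{-4})$. Because $Z<c^2\zeta'$, each level lies above $x+\delta-u_j$, and a free expansion brings it exactly there. Cutting off a fraction $O(K^{-4})$ fixes the populations. This proves Eq.~(\ref{stage}).

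\subsection{Connecting the stages}\label{sec:connect}

Take the $u_j$ commensurate, and fix a small $\delta$ such that all $k_j=u_j/\delta$ are integers. Equation~(\ref{stage}) then sets $c=\delta/m_1+O(1/K)$. All clouds live on the ladder of levels $\ln D_{\rm i}+i\delta$. We represent one atom on rung $i$ by $y^i$. The net effect of a unit stage with its main box on rung $0$ is
\begin{equation}
A(y)=(1-\ell)\sum_jp_j(K)y^{1-k_j}-\sum_jp_j(0)y^{-k_j}.
\end{equation}

At $y=e^{\theta\delta}$, the logarithm of the ratio of the two terms is
\[
\ln(1-\ell)-\theta\Sigma+\tfrac12cm_2'\theta^2+O(\theta^3).
\]
Here $cm_2'=c[m_2+O(c)]$ is the increase of the variance of $u_j$ during the stage. Choose
\begin{equation}\label{choice}
\theta_0=\left(\frac{16\zeta'}{m_2'^2R}\right)^{1/3},\qquad K=\frac{4c\zeta'}{m_2'\theta_0}.
\end{equation}
For $\theta=r\theta_0$, the logarithm equals $cm_2'\theta_0^2[2r^2-r-1+o(1)]/4$, which changes sign near $r=1$. So $A$ has a root $y_0=e^{\theta\delta}$ with $\theta=[1+o(1)]\theta_0$.

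We must check that the stages can be combined with nonnegative sizes. Write $A(y)=(y-y_0)\sum_{i=0}^{k_J-1}b_iy^{-i}$, and let $A_n$ be the coefficients of $A$. Then $b_0=A_1>0$. For $i\ge1$ and $R\to\infty$,
\[
b_i=-\sum_{n\le-i}A_ny_0^{n+i-1}\to-c\min\{\Pi(i\delta),\Pi(i\delta-0)\},
\]
which is negative by Eq.~(\ref{positive}). For large $R$, therefore,
\[
A(y)=b_0(y-y_0)[1-G(y)],
\]
where $G$ is a polynomial in $1/y$ with positive coefficients and no constant term. Moreover $G(1)<1$, because $A(1)=-\ell<0$.

Let $k=\lceil L/\delta\rceil$, and take $n\ge k$ so large that $G(1)^n\le\theta^2$. In each period, run on rung $i$ a stage whose size is the coefficient of $y^i$ in
\[
U(y)=\frac1{b_0}\sum_{l=0}^{k-1}\frac{y^l}{y_0^{l+1}}\ \sum_{l'=0}^{n-1}G(y)^{l'} .
\]
These sizes are nonnegative, and finitely many are nonzero. The net result of one period is
\begin{equation}
UA=y_0^{-k}y^k-1-y_0^{-k}y^kG^n+G^n .
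\end{equation}

The first term is the product and the second is the feed. The third is a demand for at most $\theta^2$ atoms on rungs $i\le0$, which we meet by free expansion of extra feed. The last is discarded. The stock inside the cascade is then restored exactly. This stock is finite, and can be made once by the method of Section~\ref{sec:one}. Its cost vanishes relative to the total over many periods. The product differs from a Maxwellian by $O(1/R)$, which is negligible in the balance of $I_\theta$.

We obtain $\ln(N_{\rm i}/N_{\rm f})\le\theta(L+\delta)+\theta^2$. Letting $R\to\infty$, then $\delta\to0$ and $\zeta'\to\zeta$, we find
\begin{equation}\label{lower}
\liminf_{R\to\infty}\frac{\gamma_{\max}^3}R\ge\frac{m_2^2}{16\,\zeta}.
\end{equation}

\subsection{The optimal staircase}

Equation~(\ref{q}) gives $m_2=\int\varepsilon^2q\,d\varepsilon$. The test function $h=\varepsilon^2$ then shows that $m_2^2/\zeta\le4$. Equality holds if $\int qh=\Dis_0(\varepsilon^2,h)$ for all $h$. We now find a positive $\Pi$ with this property.

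The function
\[
\mathcal K(u)=\frac1\pi\int_0^\pi e^{-u\sin^2(\varphi/2)}d\varphi
\]
is positive and decreasing, with Laplace transform $[z(1+z)]^{-1/2}$. Set
\begin{equation}
\Pi_*(u)=\sqrt2\,e^{-u}\left[\int_0^u\mathcal K-\mathcal K'(u)\right]>0 .
\end{equation}
Its tail integral is $\int_u^\infty\Pi_*=\sqrt2\,e^{-u}(\mathcal K+\int_0^u\mathcal K)$, with transform $\sqrt2\,(2+z)^{1/2}(1+z)^{-3/2}$. By Eq.~(\ref{q}), the transform of $q$ is this quantity times $z^2(1+z)^{-5/2}$. The result coincides with Eq.~(\ref{gen}). By uniqueness of the Laplace transform, $\Pi_*$ has the required property, and $m_2=\zeta=4$.

Finally, $\int\psi'(\varepsilon-u)^2/\phi(\varepsilon)\,d\varepsilon\le Ce^u$. Both $m_2$ and $\sqrt\zeta$ are thus continuous in the norm $\int|\Pi|e^{u/2}du$. In this norm, $\Pi_*$ is a limit of finite, equally spaced staircases obeying Eq.~(\ref{positive}). The right side of Eq.~(\ref{lower}) can therefore be brought arbitrarily close to $1/4$. This completes the proof of Eq.~(\ref{main}).

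\subsection{A single shelf and a single batch}\label{sec:one}

The simplest stage has one shelf, at height $u$, with $d_1=1$. It splits one cloud into two and needs no initial stock. The populations of the rungs evolve as in a random walk. The level $X$, measured from the feed, moves by $\delta$ with probability $1-c$ and by $\delta-u$ with probability $c$. A fraction $\ell$ is lost at each step. For simplicity we take $L$ to be a multiple of $\delta$.

Suppose that atoms are withdrawn at $X=L$ and discarded once $X\le-\Lambda$. With $\theta$ as in Section~\ref{sec:connect}, each step conserves the sum of $e^{\theta X}$ over the surviving atoms. The yield $Y$ thus obeys $1\le Ye^{\theta L}+(1-Y)e^{-\theta\Lambda}$. Bernoulli's inequality gives
\begin{equation}\label{range}
\gamma\ge\left(1-e^{-\theta\Lambda}\right)/\theta .
\end{equation}

One shelf is already close to optimal. It has $m_2=u^2$ and
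\[
\int\frac{q^2}\phi=\frac{8e^{2u}}{9\sqrt\pi}\int_u^\infty\frac{(\varepsilon-u)^3}{\sqrt\varepsilon}e^{-\varepsilon}d\varepsilon-1-\frac23(1+u)^2 ,
\]
which is $11.8$ for $u=3$. The slowest isotropic relaxation rate of hard spheres is known numerically~\cite{shizgal}. It is $0.67$ times the collision rate of an atom at rest, or $0.47\,\Gamma$. With this value, used nowhere else, $\zeta\lesssim25$ and $1/\theta\gtrsim0.58\,R^{1/3}$ asymptotically. The optimum is $0.63\,R^{1/3}$.

If a single batch must be delivered at one time, the atoms that finish early decay while they wait. In this case take $K=R^{1/4}$. Without losses, a step has mean $-\Sigma$ and variance $b=c(1-c)u^2$. Choose $\Lambda=b/(16\Sigma)$, which is proportional to $K$. Let $\bar n$ be the mean number of steps before exit, and $p$ the probability of being discarded. Optional stopping for $X$ and $X^2$ gives, for large $K$,
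\[
p\Lambda\le L+\Sigma\bar n,\qquad\tfrac12b\,\bar n\le L^2+2p\Lambda^2 .
\]
Hence $\bar n=O(K)$ and $p=O(1/K)$. Stop after $K^2$ steps. By Markov's inequality, the unfinished fraction is $O(1/K)$. Background losses, including those during storage, reduce both the atom number and $D$ by a fraction $O(K^3/R)=O(1/K)$. The efficiency is thus at least a constant times $R^{1/4}$, and the run lasts about $R^{3/4}$ collision times.

\section{Discussion}\label{sec:disc}

Table~\ref{table1} compares these results with earlier work. For evaporation in a deep harmonic trap with one--body losses, the standard rate equations~\cite{luiten,ohara} give the instantaneous efficiency
\begin{equation}\label{evap}
\gamma_{\rm ev}=\frac{(\eta'-4)\,r_{\rm ev}-1}{r_{\rm ev}+1},\qquad r_{\rm ev}=\frac{R(\eta-4)e^{-\eta}}{\sqrt2},
\end{equation}
where $\eta'=\eta+(\eta-5)/(\eta-4)$ and $R$ refers to the peak collision rate. Thus $\gamma_{\rm ev}\le\min(\eta,R\eta^2e^{-\eta})$, however the depth and stiffness are ramped. An efficiency $\gamma\ge2$ requires $R\ge e^\gamma/\gamma$. The cascade requires only $R\simeq4\gamma^3$.

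\begin{table*}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Method & Efficiency $\gamma$ & Status & Reference\\
\hline\hline
Any potentials and cuts & $\le[1+o(1)](R/4)^{1/3}$ & Boltzmann equation & this work\\
Cascade, product withdrawn when ready & $[1+o(1)](R/4)^{1/3}$ & ergodic limit & this work\\
Cascade, single batch & $\ge\text{const}\times R^{1/4}$ & ergodic limit & this work\\
\hline\hline
Forced evaporation & $\le\ln R+O(\ln\ln R)$ & rate equations, Eq.~(\ref{evap}) & \cite{kvd,luiten,ohara}\\
Optical evaporation of $^{23}$Na & $3.5$ & measured & \cite{jiang}\\
Optical evaporation of $^{87}$Rb & $4.0$ & measured & \cite{olson}\\
\hline
\end{tabular}
\caption{Cooling efficiencies. Theoretical entries are for large $R=\Gamma\tau$ at a fixed gain in phase--space density.}
\label{table1}
\end{table*}

The difference comes from how entropy is given to the atoms that leave. Evaporation does it in one rare collision. The cascade does it in many nearly reversible steps, and restores the collision rate by compression after each one.

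Three--body losses do not spoil the construction. At fixed collision rate the density varies as $D^{1/4}$, so recombination is fastest on the top rung. If $1/\tau$ includes the recombination rate there, losses can be made uniform by deliberate removal, and the lower bounds apply unchanged.

For orientation, take sodium with $\sigma\simeq1.9\times10^{-12}$~cm$^2$ at $10~\mu$K. With the density $10^{14}$~cm$^{-3}$ and the total lifetime $11$~s of Ref.~\cite{mimoun}, $R\simeq3\times10^4$. Equation~(\ref{evap}) then peaks at about $5.7$, while $(R/4)^{1/3}\simeq20$.

This number is not a prediction for that apparatus, for three reasons. First, we have no explicit bound on the $o(1)$ terms at finite $R$. Second, the temperature along the cascade varies as $D^{-1/2}$, so a ladder of depth $\Lambda$ spans a temperature ratio $e^{\Lambda/2}$. Equation~(\ref{range}) asks for $\Lambda\gtrsim\gamma$, and a finite trap depth or the end of the $s$--wave regime will cut the ladder short. Third, the scheme needs many independently controlled boxes, each small compared with the mean free path, and we have neglected technical heating.

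Our treatment is also classical. It covers the approach to degeneracy, and the transition itself would be crossed with a dimple~\cite{stamper} or a short evaporation.

\section{Conclusion}

We have shown that the logarithmic efficiency of evaporation is not a limit of collisional cooling. For a classical gas with a constant cross--section, the limit is $(R/4)^{1/3}$ at large $R$, and a cascade that reuses its hot atoms attains it. In this regime, an eightfold gain in lifetime doubles the efficiency, whereas it adds about two units to that of evaporation.

For a single batch, our bounds place the exponent between $1/4$ and $1/3$, and its exact value remains open. So do the optimum at finite trap depth and the extension to quantum statistics. A stage with one shelf would be the natural first experimental test.

\end{document}
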